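# A Gaussian de Finetti reduction with optimal, block-length-independent loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian de Finetti reduction lifts a security proof for continuous-variable quantum key distribution from Gaussian collective attacks to general attacks. For a block of $n$ modes, it multiplies the security parameter by a factor of order $n^4$. We show that for protocols with heterodyne detection the factor need not depend on $n$. If such a protocol is $\varepsilon$-secure against Gaussian collective attacks, a symmetrized version with $O(\log(nE/\varepsilon))$ fewer key bits is $700E^2\varepsilon\ln(1/\varepsilon)$-secure against general attacks, where $E$ bounds the energy per mode of the measured data. This loss is optimal up to the numerical constant. The same bound holds without active symmetrization for the quantity that governs reverse reconciliation, which improves the most recent finite-key analysis of the no-switching protocol. The proof rests on a sub-mean-value inequality and on the monotonicity of the eavesdropper's knowledge in the labels of the irreducible representations of $U(n)$.

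---

In quantum key distribution (QKD), Alice and Bob turn a state prepared by an adversary, Eve, into two $\ell$-bit keys. Two numbers measure their success [1]. The *correctness error* is the probability that they accept with different keys. The *secrecy error* is
$$
\frac12\sum_{\kappa,v}\Big\|\omega(\kappa,v)-2^{-\ell}\sum_{\kappa'}\omega(\kappa',v)\Big\|_1 ,
$$
where $\omega(\kappa,v)$ is Eve's unnormalized state when Bob's key is $\kappa$ and the accepting public transcript is $v$. We call a protocol *$\varepsilon$-secure* against a class of attacks if both errors are at most $\varepsilon$. This agrees with the diamond-norm definition up to a factor of four.

A de Finetti reduction bounds these errors for all attacks in terms of their values for identical and independent attacks. In finite dimension the price is a polynomial in the block length $n$ [2]. The first continuous-variable (CV) versions truncated each mode separately and lost much more [3,4]. Leverrier [5] recovered a polynomial by using invariance under $U(n)$ and $SU(2,2)$ coherent states [6]. In his reduction, $\varepsilon$-security against Gaussian collective attacks gives $\varepsilon'$-security against general attacks with
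$$
\varepsilon'=\frac{K^4}{50}\,\varepsilon , \tag{1}
$$
where the photon cutoff $K$ is linear in $n$. The protocol is symmetrized, some modes are spent on an energy test, and the key is shortened by about $2\log_2\binom{K+4}{4}$ bits.

This reduction underlies the finite-size analyses of the no-switching protocol [7] and its relatives [8–10]. Very recently, Leverrier [11] dispensed with active symmetrization for the no-switching protocol, while keeping a polynomial de Finetti coefficient. In finite dimension, Matsuura *et al.* [12] and Nahar *et al.* [13] lowered the degree of the polynomial. The latter also repaired a step of Ref. [2], on which Ref. [5] draws. Entropy accumulation now handles discrete modulation [14], but it analyzes protocols directly and does not lift an existing Gaussian proof.

The polynomial is costly because finite-size corrections scale as $\sqrt{n\ln(1/\varepsilon)}$. At fixed $\varepsilon'$, Eq. (1) turns them into $\sqrt{n\ln n}$. Here we remove the dependence on $n$ for every protocol that begins with heterodyne detection of all modes, a class that contains both examples treated in Ref. [5]. We also determine the order of the loss that remains.

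The factor $K^4$ is a dimension: it allows Eve to concentrate her attack on a single invariant state. Heterodyne detection prevents her from profiting from this, for two reasons. The measurement blurs her state within each irreducible sector of $U(n)$. Moreover, her knowledge can only increase with the labels of the sector, so an attack on one sector is no better than an average over many, and Gaussian attacks contain such averages.

**Heterodyne protocols.**—Let $x,y\in\mathbb C^n$ be the complex conjugates of Alice's and Bob's outcomes in the entanglement-based picture. Write
$$
z=(x,y),\qquad d\mu=\pi^{-2n}e^{-|x|^2-|y|^2}dz,\qquad u\cdot z=(ux,\bar uy)\quad (u\in U(n)).
$$
An *attack* is a pure state of Alice, Bob and Eve. In the Segal–Bargmann representation it is an entire function $F$ with values in Eve's Hilbert space, such that $\int\|F\|^2d\mu=1$. Given $z$, Eve holds $F(z)F(z)^\dagger$. We set $F_u(z)=F(u\cdot z)$.

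A *Gaussian collective attack* purifies $n$ copies of a centered two-mode Gaussian state that is invariant under opposite phase shifts of the two modes. These are the attacks of Ref. [5].

A *heterodyne protocol* is an arbitrary randomized map from $z$ to either an abort symbol or two keys and a transcript. The secrecy error is the supremum of its values over finite coarse-grainings of the transcript, so we may take transcripts to be finite.

The *norm test* passes on the set
$$
\mathcal B=\{|x|^2\le nE_A,\ |y|^2\le nE_B\},\qquad E=(E_A+E_B)/2 .
$$
Each party checks it locally, and no mode is spent. We assume throughout that
$$
E\ge1,\qquad 0<\varepsilon\le10^{-5},\qquad n\ge110\ln(1/\varepsilon),
$$
and we define
$$
\varepsilon'=700\,E^2\,\varepsilon\ln(1/\varepsilon). \tag{2}
$$

**A measure of Eve's knowledge.**—The secrecy error is not monotone under operator inequalities, so we use a substitute that is. A *game* consists of two measure spaces, of secrets $\kappa$ and of announcements $v$, together with positive measures $\mu_{\kappa,v}$ on the outcomes such that $\int\mu_{\kappa,v}\,d\kappa\,dv\le\mu$. For a vector-valued function $g(\kappa,v,z)$, put
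$$
\omega_g(\kappa,v)=\int gg^\dagger\,d\mu_{\kappa,v},\qquad \|g\|^2=\int\operatorname{tr}\omega_g\,d\kappa\,dv .
$$
For $L>0$, define
$$
G(g)=\inf\Big\{\int\operatorname{tr}\sigma(v)\,dv:\ \omega_g(\kappa,v)\le\sigma(v)\text{ a.e.}\Big\},
$$
$$
\varphi_L(F)=\inf_g\big\{\|F-g\|^2+L\,G(g)\big\}.
$$
A protocol defines a game with counting measures and $d\mu_{\kappa,v}=p(\kappa,v|z)\,d\mu$. In that case $G$ is Eve's guessing probability, and $\varphi_L$ is a Lagrangian form of the smooth min-entropy.

**The reduction.**—Our main technical result holds for every game.

**Theorem 1.** *Suppose that $\varphi_L(F)\le1.01\,\varepsilon$ for every Gaussian collective attack, and let $M=256\,n^5E^9$. Then every attack satisfies*
$$
\int_{U(n)}\varphi_{L/M}(1_{\mathcal B}F_u)\,du\le670\,E^2\varepsilon\ln(1/\varepsilon).
$$

A polynomial in $n$ still appears, but it only rescales $L$. It therefore costs logarithmically many key bits and leaves the error untouched.

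**Results.**—Let $\mathcal E_0$ be a heterodyne protocol with $\ell$-bit keys. The protocol $\mathcal E$ performs the following steps after the measurement.

1. Apply the norm test, and abort if it fails.
2. Rotate the data by a public Haar-random $u\in U(n)$.
3. Run $\mathcal E_0$.
4. Hash both keys to $\ell-\Delta\ge1$ bits with a public random Toeplitz matrix, where
$$
\Delta=\big\lceil\log_2(20\,n^5E^7/\varepsilon^2)\big\rceil .
$$

**Theorem 2.** *If $\mathcal E_0$ is $\varepsilon$-secure against Gaussian collective attacks, then $\mathcal E$ is $\varepsilon'$-secure against general attacks, with $\varepsilon'$ given by Eq. (2).*

Nothing is assumed about how the Gaussian bound was obtained. For $n=10^9$ and $E=5$, the factor in Eq. (1) is at least $2\times10^{38}$, so a target of $10^{-10}$ requires $\varepsilon\le5\times10^{-49}$. With Theorem 2, $\varepsilon=10^{-16}$ is enough. The key is shortened by 277 bits, against about 257 in Ref. [5].

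The rotation can be omitted if Eve's knowledge is bounded before the classical postprocessing, as in Refs. [9,11]. Let $\mathcal A\subseteq\mathcal B$ be a $U(n)$-invariant set of outcomes. Consider the game obtained by disintegrating $1_{\mathcal A}\,\mu$ over $\kappa=y/|y|$, with the uniform probability measure, and $v=|y|$. An attack has *leakage* $(I,\varepsilon)$ if some $g$ satisfies $\|F-g\|^2\le\varepsilon$ and $G(g)\le2^I$ in this game.

**Theorem 3.** *If every Gaussian collective attack has leakage $(I,\varepsilon)$, then every attack has leakage $\big(I+18+\log_2(n^6E^{11}),\ \varepsilon'\big)$. No symmetrization is performed.*

**Corollary 4.** *Consider a heterodyne protocol that ends by hashing a raw key with a random Toeplitz matrix. Assume the following.*

1. *Bob derives an $\ell_0$-bit raw key and a finite message from $y$. For almost every radius, if $y$ is uniform on the sphere of that radius, the raw key is uniform and independent of the message.*
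2. *Apart from seeds independent of the data, the rest of an accepting transcript has at most $\ell_{\rm EC}$ bits.*
3. *Acceptance with equal raw keys implies $z\in\mathcal A$. Acceptance with unequal raw keys has probability at most $\varepsilon_{\rm ver}$.*
4. *Every Gaussian collective attack either gives $\mathcal A$ probability at most $\varepsilon$, or has Holevo information at most $\bar\chi$ bits per mode about $y$.*

*Put $\theta=\ln(2/\varepsilon)$. The protocol is $(\varepsilon'+\varepsilon_{\rm PA}+\varepsilon_{\rm ver})$-secure against general attacks provided that*
$$
\ell\le\ell_0-\ell_{\rm EC}-n\bar\chi-\frac{(2+\sqrt2)\sqrt{n\theta}+\theta}{\ln2}-18-\log_2\frac{n^6E^{11}}{\varepsilon_{\rm PA}^2}.
$$

These assumptions are abstracted from the protocol of Ref. [11], which satisfies them. (The first is shown there for isotropic Gaussian laws, and follows for almost every radius by uniqueness of the Laplace transform.) Theorem 4.1 of that work has the same square-root term in the key length. Its error, however, contains $2\sqrt{c_{\rm dF}\,\varepsilon}$ in place of $\varepsilon'$, where $c_{\rm dF}$ is the de Finetti coefficient.

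At the operating point $n=10^8$ of Ref. [11], the value used for $c_{\rm dF}$ is about $2^{106}$. Our factor $\varepsilon'/\varepsilon$ is below $2^{19}$ whenever $E\le3$ and $\varepsilon\ge10^{-30}$, at a price of about a hundred further key bits. At a fixed target error, $\varepsilon$ can now be held constant. The correction $O(\sqrt{n\log n})$ of Ref. [11] thus becomes $O(\sqrt n)$.

Finally, Eq. (2) has the right order in all of its parameters.

**Theorem 5.** *Let $E_A=E_B=E\ge8$. For every sufficiently small $\varepsilon$ and all sufficiently large $n$, there is a heterodyne protocol with $\lfloor n^{1/3}\rfloor$-bit keys that is $\varepsilon$-secure against Gaussian collective attacks, and whose secrecy error against some attack is at least $\frac14E^2\varepsilon\ln(1/\varepsilon)$. This remains true after the norm test, the rotation, and any hashing that leaves at least two bits.*

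**Discussion.**—For heterodyne protocols, general attacks exceed Gaussian collective attacks by at most a factor $O(E^2\ln(1/\varepsilon))$, and this order is attained. The protocol in Theorem 5 is an artificial member of the class covered by Theorem 2, and we do not claim that it can be realized by public discussion. Particular protocols may lose less. The gap between the constants $1/4$ and $700$ remains open.

Ref. [5] treats arbitrary $U(n)$-covariant maps, and at that level of generality the loss must grow with $n$. The event that Alice holds exactly $n$ photons is invariant and can be certain, yet by Eq. (A5) it has probability at most $(4\pi n)^{-1/2}$ under Gaussian collective attacks. Some assumption on the measurement is therefore necessary. We have not treated homodyne detection or two-way protocols.

---

# Appendix

Section A recalls the decomposition of Fock space under $U(n)$, and Section B collects the properties of $\varphi_L$. Sections C and D prove the two inequalities behind the reduction. Section E combines them into Theorem 1. Section F derives the security statements, and Section G proves Theorem 5.

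## A. Harmonic polynomials and Gaussian states

Write $N=n-1$, $t=\sum_ix_iy_i$ and $\partial=\sum_i\partial_{x_i}\partial_{y_i}$, so that $\partial$ is the adjoint of multiplication by $t$. For $\lambda=(k,l)\in\mathbb N^2$, put $\nu=n+k+l$. Let $H_\lambda$ be the space of polynomials of bidegree $(k,l)$ in $(x,y)$ that are annihilated by $\partial$.

We use the following classical facts [15,16]. The $H_\lambda$ are irreducible and pairwise inequivalent under $U(n)$, with dimensions
$$
D_\lambda=\frac{N+k+l}{N}\binom{N+k-1}{k}\binom{N+l-1}{l}.
$$
Fock space is the orthogonal sum of the spaces $t^jH_\lambda$. For $p\in H_\lambda$,
$$
\partial(t^jp)=j(\nu+j-1)\,t^{j-1}p,\qquad\|t^jp\|^2=j!\,(\nu)_j\|p\|^2, \tag{A1}
$$
where $(\nu)_j$ is the rising factorial. Accordingly, we set $\|f\|_\nu^2=\sum_j|f_j|^2j!(\nu)_j$ for $f=\sum_jf_jt^j$.

Choose an orthonormal basis $(p_i)$ of $H_\lambda$. Let $h_\lambda(z)=D_\lambda^{-1/2}(p_i(z))_i$ and $\hat h_\lambda=h_\lambda/\|h_\lambda\|$. Since $x_1^ky_2^l\in H_\lambda$, Schur orthogonality gives
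$$
\|h_\lambda(z)\|^2=\frac1{k!\,l!}\int|(ux)_1|^{2k}\,|(\bar uy)_2|^{2l}\,du. \tag{A2}
$$
This is positive when $x,y\ne0$, which holds almost everywhere.

By Schur's lemma, an invariant state has the form $\bigoplus_\lambda\rho_\lambda\otimes\mathbb 1/D_\lambda$. Suppose that it has at most $K$ photons and trace at most one. Diagonalizing each $\rho_\lambda$ gives a purification
$$
\bigoplus_{i=1}^df_i(t)\,h_{\lambda_i}(z),\qquad\sum_i\|f_i\|_{\nu_i}^2\le1,\qquad k_i+l_i\le K,\qquad d\le\binom{K+3}{3}. \tag{A3}
$$
Indeed, $d$ is at most the number of triples with $k+l+2j\le K$.

For $|c|<1$, two-mode squeezing of all $n$ pairs is the unitary $e^{ct}(1-|c|^2)^{(n+\hat n)/2}e^{-\bar c\partial}$, where $\hat n$ counts the photons. It maps $h_\lambda$ to
$$
e_{\lambda,c}(z)=(1-|c|^2)^{\nu/2}e^{ct}h_\lambda(z).
$$
Apply it to a product of thermal states with Boltzmann factors $a$ on Alice's modes and $b$ on Bob's. The result is a Gaussian collective attack. It has a purification containing the direct summand $\bigoplus_\lambda\sqrt{q(\lambda)}\,e_{\lambda,c}$, where
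$$
q(\lambda)=(1-a)^n(1-b)^na^kb^lD_\lambda=(1-a)(1-b)\frac{N+k+l}{N}\,B_{N,a}(k)\,B_{N,b}(l), \tag{A4}
$$
and $B_{m,a}(k)=\binom{m+k-1}{k}(1-a)^ma^k$.

For $k\ge1$, the maximum of $B_{m,a}(k)$ over $a$ is attained at $a=k/(m+k)$. The standard bounds on binomial coefficients [17, Ch. 10, Lemma 7] give
$$
\sqrt{\frac{m}{8k(m+k)}}\le\max_aB_{m,a}(k)\le\sqrt{\frac{m}{2\pi k(m+k)}}. \tag{A5}
$$
We also use the Chernoff bounds for a Gamma variable $X$ of shape $m$ [18]:
$$
\Pr[X\le m-\sqrt{2m\theta}]\le e^{-\theta},\qquad\Pr[X\ge m+\sqrt{2m\theta}+\theta]\le e^{-\theta}. \tag{A6}
$$

## B. Technical lemmas

**Lemma 6.** *The following hold in any game.*

(a) *$\sqrt{\varphi_L}$ is a seminorm, $\varphi_L(F)\le\|F\|^2$, and $\varphi_L$ is nondecreasing in $L$.*

(b) *Let $C(z)=\sum_j(\mathbb 1\otimes\xi_j(z)^\dagger)U_j$, where the $U_j$ are fixed contractions and the $\xi_j(z)$ are vectors with $\|\xi_j(z)\|\le a_j$. If $\sum_ja_j\le A$ and $\|C(z)\|\le1$, then $\varphi_L(CF)\le\varphi_{A^2L}(F)$.*

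(c) *$\sum_i\varphi_L(F_i)\le\varphi_L(\bigoplus_iF_i)$. For $d$ summands, also $\varphi_L(\bigoplus_iF_i)\le\sum_i\varphi_{dL}(F_i)$.*

(d) *Let $\hat h(z)$ be a unit vector. If nonnegative integrable weights satisfy $w\le\int w_s\,dP(s)+w'$ for a finite measure $P$, then*
$$
\varphi_L(\sqrt w\,\hat h)\le\int\varphi_L(\sqrt{w_s}\,\hat h)\,dP(s)+\int w'\,d\mu .
$$

By (b), $\varphi_L$ is unchanged by phases and by isometries on Eve's side. It does not increase under multiplication by a function of modulus at most one.

*Proof.* For vectors $g_j$ and numbers $a_j>0$, the Cauchy–Schwarz inequality gives
$$
\Big(\sum_jg_j\Big)\Big(\sum_jg_j\Big)^\dagger\le\Big(\sum_ja_j\Big)\sum_j\frac{g_jg_j^\dagger}{a_j}. \tag{B1}
$$
Hence $\sqrt G$ is countably subadditive. Part (a) follows from Minkowski's inequality and the choice $g=0$.

For (b), note that $(\mathbb 1\otimes\xi^\dagger)gg^\dagger(\mathbb 1\otimes\xi)\le\|\xi\|^2\operatorname{tr}_2gg^\dagger$. Replacing $\sigma$ by $a_j^2\operatorname{tr}_2U_j\sigma U_j^\dagger$ shows that the $j$th term of $Cg$ has $G$-value at most $a_j^2G(g)$. Therefore $G(Cg)\le A^2G(g)$, while $\|CF-Cg\|\le\|F-g\|$.

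For the first inequality in (c), compress $g$ and $\sigma$ to each summand. For the second, take $g=\bigoplus_ig_i$ and use (B1) with $a_j=1$.

For (d), the map $w\mapsto\varphi_L(\sqrt w\,\hat h)$ is homogeneous and bounded by $\int w\,d\mu$. It is monotone by (b). Given $w=w_1+w_2$ and trial functions $g_1,g_2$, set
$$
g=(\sqrt{w_1}\,g_1+\sqrt{w_2}\,g_2)/\sqrt w .
$$
Then $gg^\dagger\le g_1g_1^\dagger+g_2g_2^\dagger$, and the same inequality holds for the three remainders $\sqrt w\,\hat h-g$ and $\sqrt{w_i}\,\hat h-g_i$. The map is thus subadditive, and so it is Lipschitz on $L^1(\mu)$. Approximating the integral by finite sums proves (d). ∎

The next lemma relates $\varphi_L$ to secrecy. Hashing bounds like part (b), which avoid a square root of the smoothing error, are due to Regula and Tomamichel [19]. We prove the version that we need.

**Lemma 7.** *Consider the game of a protocol with $\ell$-bit keys, and let $\|F\|\le1$.*

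(a) *If the secrecy error is at most $\varepsilon$, then $\varphi_L(F)\le\varepsilon+L2^{-\ell}$.*

(b) *After Toeplitz hashing to $\ell'$ bits, the secrecy error is at most $\|F-g\|^2+\sqrt{2^{\ell'}G(g)}$ for every $g$. In particular, it is at most $\varphi_L(F)+2^{\ell'}/(4L)$.*

*Proof.* For fixed $(\kappa,v)$, identify a function $f$ with the Hilbert–Schmidt operator $[f]$ from $L^2(\mu_{\kappa,v})$ to Eve's space, so that $\omega_f=[f][f]^\dagger$. We use Douglas's lemma [20]: if $XX^\dagger\le YY^\dagger$, then $X=YR$ for a contraction $R$.

(a) Let $\sigma(v)=2^{-\ell}\sum_\kappa\omega_F(\kappa,v)$, and let $\delta(\kappa,v)$ be the positive part of $\omega_F-\sigma$. Then $\sum\operatorname{tr}\delta\le\varepsilon$ and $\omega_F\le\sigma+\delta$. Thus $[F]=\sigma^{1/2}R_1+\delta^{1/2}R_2$ with contractions $R_1,R_2$. Choose $[g]=\sigma^{1/2}R_1$. This gives $G(g)\le2^{-\ell}$ and $\|F-g\|^2\le\varepsilon$.

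(b) Put $\beta=F-g$. We may assume $\|\beta\|\le1$. Let $\sigma$ be feasible for $G(g)$, and write $[g]=\sigma^{1/2}R$. With $f=(F+\beta)/2$ we have $\|f\|\le1$ and
$$
\omega_F=\omega_\beta+\sigma^{1/2}W+W^\dagger\sigma^{1/2},\qquad W=R\,[f]^\dagger .
$$
Let $\chi_{i\kappa}=1[\mathrm{hash}(\kappa)=i]-2^{-\ell'}$. The secrecy error is $\frac12\mathbb E\sum_{i,v}\|\sum_\kappa\chi_{i\kappa}\,\omega_F(\kappa,v)\|_1$.

The term $\omega_\beta$ contributes at most $\|\beta\|^2$. By the Hölder and Cauchy–Schwarz inequalities, the other two terms contribute at most
$$
\Big(2^{\ell'}\sum_v\operatorname{tr}\sigma(v)\Big)^{1/2}\Big(\mathbb E\sum_{i,v}\Big\|\sum_\kappa\chi_{i\kappa}W(\kappa,v)\Big\|_2^2\Big)^{1/2}.
$$
Distinct inputs collide with probability exactly $2^{-\ell'}$, so $\mathbb E\sum_i\chi_{i\kappa}\chi_{i\kappa'}=(1-2^{-\ell'})\,1[\kappa=\kappa']$. The second factor is therefore at most $\|f\|\le1$. The last claim follows from $\sqrt{2^{\ell'}G}\le LG+2^{\ell'}/(4L)$. ∎

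## C. Domination by squeezed states

The first inequality replaces an arbitrary state in one sector by a mixture of the states $e_{\lambda,c}$. It is modeled on the sub-mean-value estimates for Carleson measures on Fock space [21].

**Lemma 8.** *Let $\nu\ge4$ and $\|f\|_\nu=1$. There is a measure $P$ of mass at most one on the unit disc such that, for all $t\in\mathbb C$,*
$$
|f(t)|^2\le\Big(\frac{2\nu}{\nu-1}+\frac{6|t|^2}{(\nu-2)(\nu-3)}\Big)\int(1-|c|^2)^\nu|e^{ct}|^2\,dP(c).
$$

*Proof.* Let $\gamma(s)=s^{\nu-1}e^{-s}/\Gamma(\nu)$. Expanding $f$ in monomials shows that
$$
\gamma(s)\,\frac s\pi\,e^{-s|\zeta|^2}\,|f(s\zeta)|^2\,ds\,d^2\zeta
$$
is a probability measure on $(0,\infty)\times\mathbb C$. Let $P$ be the law of $c=\bar\zeta$, restricted to the unit disc. The integral in the statement is then
$$
J=\int_0^\infty ds\,\gamma(s)\,s\int_{|\zeta|<1}\big|f(s\zeta)e^{\zeta\bar t}\big|^2e^{-s|\zeta|^2}(1-|\zeta|^2)^\nu\,\frac{d^2\zeta}\pi .
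$$

Fix $s>|t|$, and put $\zeta_0=t/s$ and $m=s(1-|\zeta_0|^2)$. The inequality $\ln r\le r-1$ gives
$$
e^{-s|\zeta|^2}\ge e^{-s|\zeta_0|^2}\Big(\frac{1-|\zeta|^2}{1-|\zeta_0|^2}\Big)^m .
$$
For a holomorphic function $\psi$ on the disc, the weighted Bergman kernel gives
$$
\int|\psi|^2(1-|\zeta|^2)^{\nu+m}\,\frac{d^2\zeta}\pi\ge\frac{|\psi(\zeta_0)|^2(1-|\zeta_0|^2)^{\nu+m+2}}{\nu+m+1}.
$$
Together, these bound the inner integral in $J$ from below by
$$
|f(t)|^2\,e^{|t|^2/s}\,\frac{(m/s)^{\nu+2}}{\nu+m+1}.
$$

Now change variables from $s$ to $m=s-|t|^2/s$, for which $dm=(1+|t|^2/s^2)\,ds$. We obtain
$$
J\ge|f(t)|^2\int_0^\infty\gamma(m)\,\frac{m^3}{(\nu+m+1)(s^2+|t|^2)}\,dm .
$$
Since $s\ge m$, we have $s\le m+|t|^2/m$. Hence $s^2+|t|^2=ms+2|t|^2\le m^2+3|t|^2$. By Jensen's inequality, the last integral is at least the reciprocal of
$$
\int_0^\infty\gamma(m)\Big(1+\frac{\nu+1}m\Big)\Big(1+\frac{3|t|^2}{m^2}\Big)dm=\frac{2\nu}{\nu-1}+\frac{6|t|^2}{(\nu-2)(\nu-3)}.\qquad∎
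$$

## D. Monotonicity in the representation

The second inequality compares different sectors. We first determine what happens when Eve receives an extra copy of $\hat x=x/|x|$ or $\hat y=y/|y|$.

**Lemma 9.** *For $\lambda=(k,l)$, there are fixed linear maps $V^\pm$ such that*
$$
h_{k,l}(z)\otimes x=V^+h_{k+1,l}(z)+t\,V^-h_{k,l-1}(z). \tag{D1}
$$
*They are multiples of isometries and have orthogonal ranges. The second term, absent when $l=0$, carries at most a fraction $l/(N+k+l)$ of the squared norm. The same holds with $(x,k)$ and $(y,l)$ exchanged.*

*Proof.* For $p\in H_\lambda$, we have $\partial(x_mp)=\partial_{y_m}p\in H_{k,l-1}$. By (A1),
$$
x_mp-\frac{t\,\partial_{y_m}p}{\nu-1}\in H_{k+1,l}.
$$
This gives (D1). The decomposition is unique, so $V^\pm$ intertwine the actions of $U(n)$, and Schur's lemma gives the second claim.

The squared norm of the second term equals its inner product with the left-hand side, which is
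$$
\frac t{(\nu-1)D_\lambda}\sum_{i,m}\overline{x_mp_i(z)}\;\partial_{y_m}p_i(z).
$$
By invariance, take $x=(x_1,0,\dots,0)$. The expression becomes
$$
\frac{|x|^2}{(\nu-1)D_\lambda}\sum_i\overline{p_i}\;y_1\partial_{y_1}p_i .
$$
Choose the $p_i$ to be eigenvectors of the phase rotation of the first pair of modes. At such $x$, each $p_i$ is $x_1^k$ times a polynomial that is homogeneous in $y_1$, of degree at most $l$. The expression is therefore at most $l\,|x|^2\|h_\lambda\|^2/(\nu-1)$. ∎

**Lemma 10.** *Let $\lambda=(k,l)$ and $\lambda'=(k',l')$, with $k\le k'$ and $l\le l'$. Let $S$ be an integer with*
$$
S\ge(N+k')(N+l')(N+k'+l')/N^2 .
$$
*Then, for every integrable weight $w\ge0$,*
$$
\varphi_L(\sqrt w\,\hat h_\lambda)\le\varphi_{16S^2L}(\sqrt w\,\hat h_{\lambda'}).
$$

*Proof.* Fix $z$. After normalization, Eq. (D1) reads
$$
\hat h_{i,m}\otimes\hat x=\alpha^+U^+\hat h_{i+1,m}+\alpha^-U^-\hat h_{i,m-1}.
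$$
Here the $U^\pm$ are isometries with orthogonal ranges that do not depend on $z$, and $|\alpha^+|^2+|\alpha^-|^2=1$. An *$x$-step* from $(i,m)$ moves up to $(i+1,m)$ or down to $(i,m-1)$, with probabilities $|\alpha^\pm|^2$. A *$y$-step* is defined symmetrically.

Consider the walk that takes an $x$-step when $i<k'$, takes a $y$-step otherwise, and stops at $\lambda'$. It never leaves the rectangle $[0,k']\times[0,l']$.

*Hitting time.* By Lemma 9, an $x$-step increases the potential $(N+i)(N+m)$ on average by at least
$$
(N+m)-\frac{m(2N+i+m)}{N+i+m}=\frac{N(N+i)}{N+i+m}\ge\frac{N^2}{N+k'+l'} .
$$
The same final bound holds for a $y$-step. The potential never exceeds $(N+k')(N+l')$, so the expected duration is at most $S$ from any starting point. Markov's inequality and the Markov property show that the walk lasts at least $4Sp$ steps with probability at most $4^{-p}$, for every integer $p\ge0$.

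A path from $\lambda$ to $\lambda'$ with $j$ downward steps has exactly $r=k'-k+j$ $x$-steps and $s=l'-l+j$ $y$-steps. The probability of $j$ downward steps is thus at most $a_j^2$, uniformly in $z$, where
$$
a_j=2^{-\lfloor j/(2S)\rfloor},\qquad\sum_{j\ge0}a_j=4S .
$$

*The map.* Define operators $C^{(p)}_{i,m}(z)$ recursively. At $\lambda'$ they equal the identity for every $p$. Elsewhere $C^{(0)}_{i,m}=0$ and, at a point where the walk takes an $x$-step,
$$
C^{(p)}_{i,m}=(\mathbb 1\otimes\hat x^\dagger)\Big[\alpha^+U^+C^{(p-1)}_{i+1,m}+\alpha^-U^-C^{(p-1)}_{i,m-1}\Big].
$$
The definition for a $y$-step is analogous. The two ranges are orthogonal, so induction on $p$ shows two things. First, $\|C^{(p)}_{i,m}\|\le1$. Second, $\|C^{(p)}_{i,m}\hat h_{\lambda'}-\hat h_{i,m}\|^2$ is at most the probability that the walk from $(i,m)$ lasts more than $p$ steps.

*Grouping the paths.* Unrolling the recursion gives a sum over paths from $\lambda$ to $\lambda'$. A path with $j$ downward steps contributes
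$$
\alpha_{\rm path}(z)\,\big(\mathbb 1\otimes(\hat x^{\otimes r}\otimes\hat y^{\otimes s})^\dagger\big)\,U_{\rm path},
$$
where $U_{\rm path}$ is a fixed isometry and the copies of $\hat x$ and of $\hat y$ are numbered in order of use.

Distinct paths with the same $j$ have orthogonal ranges, because they select $U^+$ and $U^-$ at the first step where they differ. The norms in their amplitudes telescope, so that
$$
\alpha_{\rm path}(z)=\mathrm{const}_{\rm path}\cdot\frac{t^j\,\|h_{\lambda'}(z)\|}{|x|^r\,|y|^s\,\|h_\lambda(z)\|}.
$$
These paths therefore combine as $\sum\alpha_{\rm path}U_{\rm path}=\alpha_j(z)U_j$. Here $U_j$ is an isometry independent of $z$, and $|\alpha_j(z)|^2\le a_j^2$ is the probability of $j$ downward steps.

It follows that $C^{(p)}_\lambda$ converges to an operator $C(z)$ of the form in Lemma 6(b), with $A=4S$. It satisfies $\|C(z)\|\le1$ and $C\hat h_{\lambda'}=\hat h_\lambda$, which proves the claim. ∎

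## E. Proof of Theorem 1

Put $T=\sqrt{2\ln(1/\varepsilon)}$, $T'=T+2/T$ and $A=12nE^3$. The standing assumptions give
$$
n\ge1266,\qquad T\ge4.79,\qquad T'^2\le2.363\ln(1/\varepsilon).
$$

**Lemma 11.** *Assume the hypothesis of Theorem 1. Let $2n+k+l\le2.2nE$ and $\varrho=(N+k+l)/N$. For every $|c|<1$,*
$$
\varphi_{L/A^2}(e_{\lambda,c})\le2\varepsilon+1.01\,C_2\,\varepsilon,\qquad C_2=\frac{32\,T'^2}\varrho\Big(\frac{1+\varrho}2\Big)^3 .
$$

*Proof.* Consider the window of labels $\lambda'=(k+r,l+s)$, where $r=0$ or $1\le r<\sqrt k/T'$, and likewise for $s$ and $l$. In this window $2N+k'+l'\le2.22nE$. Lemma 10 therefore applies with some $S\le3nE^3$, so that $4S\le A$.

*Comparing outcome densities.* Let $w_\lambda=\|e_{\lambda,c}\|^2$. By (A2), $w_\lambda$ is the $U(n)$-average of
$$
\tilde w_\lambda=(1-|c|^2)^n|e^{ct}|^2\,\frac{X^kY^l}{k!\,l!},\qquad X=(1-|c|^2)|x_1|^2,\quad Y=(1-|c|^2)|y_2|^2 .
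$$
Under $(1-|c|^2)^n|e^{ct}|^2d\mu$, the variables $X$ and $Y$ are independent standard exponentials. Under $\tilde w_\lambda\,d\mu$, they are therefore Gamma variables of shapes $k+1$ and $l+1$.

Define
$$
\theta_r(k)=\prod_{i=1}^r\frac{k+i}{k-T\sqrt k},\qquad\theta_{\lambda'}=\theta_r(k)\,\theta_s(l).
$$
Then $\tilde w_\lambda\le\theta_{\lambda'}\tilde w_{\lambda'}$ unless $X<k-T\sqrt k$ or $Y<l-T\sqrt l$. By (A6), this exception has probability at most $2\varepsilon$. Averaging over $U(n)$ gives $w_\lambda\le\theta_{\lambda'}w_{\lambda'}+w'$ with $\int w'd\mu\le2\varepsilon$. Lemmas 10 and 6(d) yield
$$
\varphi_{L/A^2}(e_{\lambda,c})\le\varphi_L(\sqrt{w_\lambda}\,\hat h_{\lambda'})\le\theta_{\lambda'}\,\varphi_L(e_{\lambda',c})+2\varepsilon . \tag{E1}
$$

*Averaging over the window.* Take the Gaussian attack of Eq. (A4) with $a=k/(N+k)$ and $b=l/(N+l)$. By Lemma 6(c),
$$
\sum_{\lambda'}q(\lambda')\,\varphi_L(e_{\lambda',c})\le1.01\,\varepsilon .
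$$
Multiply (E1) by $q(\lambda')/\theta_{\lambda'}$ and sum over the window. It remains to show that $\sum_{\lambda'}q(\lambda')/\theta_{\lambda'}\ge1/C_2$.

For $k\ge1$ and $r$ in the window,
$$
\frac{B_{N,a}(k+r)}{\theta_r(k)\,B_{N,a}(k)}\ge\prod_{i=1}^r\frac{k(k-T\sqrt k)}{(k+i)^2}\ge\Big(1-\frac T{\sqrt k}-\frac{2r}k\Big)^r\ge1-\frac{rT'}{\sqrt k}.
$$
The right-hand sides sum to at least $\sqrt k/(2T')$. With (A5), this gives
$$
\sum_r\frac{B_{N,a}(k+r)}{\theta_r(k)}\ge\frac1{\sqrt{32}\,T'}\sqrt{\frac N{N+k}} .
$$
The same bound holds for $k=0$, where the sum equals one. Inserting it and its analogue for $l$ into (A4), we find
$$
\sum_{\lambda'}\frac{q(\lambda')}{\theta_{\lambda'}}\ge\frac{N^2(N+k+l)}{32\,T'^2\,[(N+k)(N+l)]^{3/2}}\ge\frac1{C_2},
$$
where the last step uses $(N+k)(N+l)\le N^2(1+\varrho)^2/4$. ∎

*Proof of Theorem 1.* Let $\Pi$ project onto at most $K=\lfloor2.2nE\rfloor-2n$ photons in Alice's and Bob's modes.

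*Cutoff.* The set $\mathcal B$ lies in the ball $|z|^2\le2nE$. The measurement operator of this ball is a function of the photon number. On $p$ photons, it equals the probability that a Gamma variable of shape $2n+p$ is at most $2nE$. For $p>K$, Eq. (A6) bounds this by $e^{-nE/110}\le\varepsilon$. Hence, for every $u$,
$$
\|1_{\mathcal B}(F-\Pi F)_u\|^2\le\varepsilon . \tag{E2}
$$

*Symmetrization.* By Carathéodory's theorem, the Haar twirl on the range of $\Pi$ is a finite mixture of rotations $u_j$, with weights $\pi_j$. The function $\bigoplus_j\sqrt{\pi_j}\,(\Pi F)_{u_j}$ purifies an invariant state, so up to an isometry it has the form (A3). There,
$$
dA^2\le\frac{(2.2nE)^3}6\,(12nE^3)^2\le M .
$$
Both parts of Lemma 6(c) now give
$$
\sum_j\pi_j\,\varphi_{L/M}\big(1_{\mathcal B}(\Pi F)_{u_j}\big)\le\sum_{i=1}^d\varphi_{L/A^2}\big(1_{\mathcal B}f_ih_{\lambda_i}\big). \tag{E3}
$$

*One sector.* On $\mathcal B$ we have $|t|\le nE$. The constant in Lemma 8 is then at most
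$$
C_1=1.005\,(2+6E^2/\varrho^2).
$$
By Lemmas 8, 6(d) and 11, the $i$th term on the right of (E3) is at most $\|f_i\|_{\nu_i}^2\,C_1(2+1.01\,C_2)\,\varepsilon$.

Since $(1+\varrho)/2\le\min\{\varrho,\,1.101E\}$,
$$
C_1C_2\le32.16\,T'^2\,(2\cdot1.101^2+6)\,E^2\le641\,E^2\ln(1/\varepsilon).
$$
Also $2C_1\le1.4\,E^2\ln(1/\varepsilon)$. The right-hand side of (E3) is thus at most $649\,E^2\varepsilon\ln(1/\varepsilon)$.

Apply this bound to $F_u$ and average over $u$, which turns the left-hand side of (E3) into the Haar average. Finally, Lemma 6(a) and Eq. (E2) restore the truncated part, because $(\sqrt{649}+11.5^{-1/2})^2<670$. ∎

## F. Security proofs

*Proof of Theorem 2.* Use the game of $\mathcal E_0$, with $L=2^\ell\varepsilon/100$. Lemma 7(a) verifies the hypothesis of Theorem 1.

Since $u$ is public, the secrecy error of $\mathcal E$ is the Haar average of the errors of the hashed protocol $\mathcal E_0$ on the inputs $1_{\mathcal B}F_u$. By Lemma 7(b), it is at most
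$$
670\,E^2\varepsilon\ln\frac1\varepsilon+\frac{2^{\ell-\Delta}M}{4L}\le670\,E^2\varepsilon\ln\frac1\varepsilon+320\,E^2\varepsilon\le\varepsilon' .
$$

For correctness, use the game with a single secret, a single announcement, and the measure $\Pr[\text{keys differ}\mid z]\,d\mu$. Here $G(g)=\|g\|^2$, so $\varphi_L(F)=\frac L{1+L}\|F\|^2$, and $\|F\|^2$ is the correctness error. The hypothesis of Theorem 1 holds for every $L$, and we let $L\to\infty$. Hashing preserves equality of the keys. ∎

*Proof of Theorem 3.* With $L=2^{-I}\varepsilon/100$, the hypothesis of Theorem 1 holds. The game is invariant and supported in $\mathcal B$, so the integrand of Theorem 1 equals $\varphi_{L/M}(F)$ for every $u$. Hence some $g$ satisfies $\|F-g\|^2\le\varepsilon'$ and
$$
G(g)\le\frac{\varepsilon'M}L\le2^{18}n^6E^{11}\,2^I ,
$$
where we used $\ln(1/\varepsilon)\le n/110$. ∎

*Proof of Corollary 4.* We first show that every Gaussian collective attack has leakage $(I,\varepsilon)$, with
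$$
I=n\bar\chi+\big[(2+\sqrt2)\sqrt{n\theta}+\theta\big]/\ln2 .
$$
This is the Gaussian smoothing term of Ref. [11], and we include a proof by spectral filtering. If $\mathcal A$ has probability at most $\varepsilon$, take $g=0$.

Otherwise, Eve's state has the spectrum of $2n$ thermal modes, with entropy $S_1$ in nats. Her state given $y$ has the spectrum of $n$ thermal modes, with entropy $S_2$ independent of $y$. By assumption, $S_1-S_2\le n\bar\chi\ln2$.

For one thermal mode, minus the logarithm of a random eigenvalue is a constant plus $\vartheta\lfloor X/\vartheta\rfloor$, where $X$ is a standard exponential and $\vartheta$ is the inverse temperature. The remainder $X-\vartheta\lfloor X/\vartheta\rfloor$ is independent of this variable. By Jensen's inequality, the centered moment generating function is therefore at most that of $X$, and the Chernoff bounds (A6) apply.

Let $Q$ project onto the eigenvalues of Eve's state that are at least $e^{-S_1-2\sqrt{n\theta}-\theta}$. Let $Q_y$ project onto the eigenvalues of her conditional state that are at most $e^{-S_2+\sqrt{2n\theta}}$. Set $g=QQ_yF$. Then
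$$
\|F-g\|^2\le\|(1-Q)F\|^2+\|(1-Q_y)F\|^2\le2e^{-\theta}=\varepsilon .
$$
Given $y$, the state described by $g$ is at most $e^{-S_2+\sqrt{2n\theta}}Q$. The law of $y$ is isotropic and $\operatorname{tr}Q\le e^{S_1+2\sqrt{n\theta}+\theta}$, so $G(g)\le2^I$.

For an arbitrary attack, Theorem 3 now provides $g$ with $\|F-g\|^2\le\varepsilon'$ and $G(g)\le2^{I'}$, where $I'=I+18+\log_2(n^6E^{11})$.

Pass to the game of the raw key, restricted to accepted runs with equal raw keys. By assumption 3, $\|F-g\|^2\le\varepsilon'$ still holds. The probability of a raw key and a full transcript, given $z$, is at most the probability of that key and Bob's message, given $y$, times that of the seeds. Assumptions 1 and 2 then give $G(g)\le2^{I'+\ell_{\rm EC}-\ell_0}$ in this game. By Lemma 7(b), these runs contribute at most $\varepsilon'+\varepsilon_{\rm PA}$ to the secrecy error. The other accepted runs contribute at most $\varepsilon_{\rm ver}$ to either error. ∎

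## G. Optimality

*Proof of Theorem 5.* In this section $T>0$ is a free parameter and $\Phi$ is the standard normal distribution function. Limits are taken as $n\to\infty$, with $E$ and $T$ fixed. Define
$$
p=1-e^{-1/E^2},\qquad\varepsilon=\frac{p\,\Phi(-T)^2}{2(E-1)T^2}.
$$
Every small $\varepsilon$ arises in this way, and $\ln(1/\varepsilon)\sim T^2$ as $T\to\infty$.

*The protocol.* Put
$$
k=\lfloor n(E-1)\rfloor,\qquad k_1=k-\lceil n^{2/5}\rceil,\qquad R=n+k-T\sqrt{n+k},\qquad d_k=\binom{n+k-1}k .
$$
The protocol accepts if
$$
|x|^2\le R,\qquad|y|^2\le R,\qquad\tau:=\frac{|t|^2}{|x|^2|y|^2}\le\frac1{nE^2}.
$$
Acceptance implies $z\in\mathcal B$ and $|t|^2\le n$. For independent uniform directions, the last condition has probability $1-(1-1/(nE^2))^{n-1}\to p$.

Let $J$ be the largest power of two not exceeding $d_k/n$. On acceptance, the protocol publishes two lists of $J$ unit vectors. They contain $\hat x$ and $\hat y$, respectively, at independent uniform positions, and independent uniform vectors elsewhere. The pair of positions is Toeplitz-hashed to $\ell=\lfloor n^{1/3}\rfloor$ bits, and both parties receive the result.

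*Gaussian attacks.* The kernel $\langle F(z'),F(z)\rangle$ of a Gaussian collective attack is the exponential of an invariant quadratic form. Up to an isometry, it follows that
$$
F(z)=\big[(1-a)(1-b)-|c|^2\big]^{n/2}\,e^{ct}\;\mathsf e(\sqrt a\,x)\otimes\mathsf e(\sqrt b\,y),
$$
where $\mathsf e(x)=\bigoplus_jx^{\otimes j}/\sqrt{j!}$, $\,0\le a,b<1$ and $|c|^2<(1-a)(1-b)$.

With $s=(1-a)(1-b)$, acceptance gives
$$
(s-|c|^2)^n|e^{ct}|^2\le s^ne^{-n|c|^2/s+2|c||t|}\le s^ne^{s|t|^2/n}\le e\,s^n .
$$
At the cost of a factor $e$, we may therefore set $c=0$. Then $x$ and $y$ are independent and isotropic. Eve's photon number $j$ on the $x$ side has law $B_{n,a}$, and given $j$, the variable $|x|^2$ is Gamma of shape $n+j$. The same holds on the $y$ side.

Let $\beta$ be the part of $F$ in which Eve has more than $k_1$ photons on both sides. For a Poisson variable $Z$ of mean $R$,
$$
\sum_{j>k_1}\Pr[\mathrm{Gamma}(n+j)\le R]=\mathbb E(Z-n-k_1)_+\sim\sqrt{n+k}\int_T^\infty\Phi(-r)\,dr\le\sqrt{n+k}\,\frac{\Phi(-T)}T .
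$$
By (A5), $B_{n,a}(j)\le(1+o(1))\,[2\pi(E-1)(n+k)]^{-1/2}$ for all $j>k_1$ and all $a$. Hence, uniformly over Gaussian collective attacks,
$$
\|\beta\|^2\le(1+o(1))\,\frac{e\,p\,\Phi(-T)^2}{2\pi(E-1)T^2}=\Big(\frac e\pi+o(1)\Big)\varepsilon .
$$

The remainder $g=F-\beta$ is a sum of two terms, each with at most $k_1$ photons on one side. On that side, bound Eve's normalized state by the projector onto at most $k_1$ photons, and drop the acceptance condition. The list is then independent of the position, which is uniform. Each term thus has $G$-value at most $e\binom{n+k_1}n/J$.

For large $n$ and $j<k$ we have $d_{j+1}/d_j\ge1+1/E$. It follows that
$$
G(g)\le\mathrm{poly}(n)\,(1+1/E)^{-n^{2/5}},
$$
so $2^\ell G(g)\to0$. By Lemma 7(b), the protocol is $\varepsilon$-secure against Gaussian collective attacks for large $n$.

*A better attack.* Eve prepares $h_{k,k}$. This state is invariant, so she can undo any public rotation on her side. Up to an isometry,
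$$
h_{k,k}=\sqrt{r_n}\,QF^0,\qquad F^0=\frac{x^{\otimes k}\otimes y^{\otimes k}}{k!\,d_k},\qquad r_n=\frac{d_k^2}{D_{k,k}}\to\frac{E^2}{2E-1}>\frac E2 ,
$$
where $Q$ projects onto the harmonic tensors. The attack $F^0$ is accepted with probability tending to $p\,\Phi(-T)^2$.

By (A1), the operator $t\partial$ is at least $n+2k-2$ on the orthogonal complement of $H_{k,k}$ in bidegree $(k,k)$. Its expectation in $\hat x^{\otimes k}\otimes\hat y^{\otimes k}$ is $k^2\tau$. On acceptance, therefore,
$$
\big\|(1-Q)\,\hat x^{\otimes k}\otimes\hat y^{\otimes k}\big\|^2\le\frac{k\tau}2\le\frac1{2E}\le\frac1{16}.
$$

For each list, Eve applies Gram–Schmidt to the $k$th tensor powers of the listed vectors and measures in the resulting basis. The other entries are independent of the true one, and their span has dimension less than $J$. Its projector therefore has mean overlap at most $J/d_k\le1/n$ with the true entry. On $\hat x^{\otimes k}\otimes\hat y^{\otimes k}$, Eve finds both positions with probability at least $1-2/n$. On its image under $Q$, the success weight is at least
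$$
\big(\sqrt{1-2/n}-1/4\big)^2\to9/16 .
$$

Knowing the positions, she knows the key after any hashing. The protocol accepts and she guesses correctly with probability at least $(9/16-o(1))\,r_n\,p\,\Phi(-T)^2$. For an ideal key of at least two bits, this probability is at most $(1/4+o(1))\,r_n\,p\,\Phi(-T)^2$. For large $n$, the secrecy error is thus at least
$$
\frac5{16}\cdot\frac E2\,p\,\Phi(-T)^2=\frac5{16}\,E(E-1)\,T^2\varepsilon\ge0.27\,E^2T^2\varepsilon .
$$
This exceeds $\frac14E^2\varepsilon\ln(1/\varepsilon)$ once $T$ is large enough. ∎
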